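\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{convention}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rel}{Rel}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
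\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Cohomology of local systems on loci of $d$-elliptic curves of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cohomology of the natural local systems on the moduli space of $d$-elliptic curves of genus $2$, in each degree and for every $d$. The main step is to determine the linear relations between the classes of the components of the product locus. For every nonconstant irreducible local system the answer is in closed form. For constant coefficients it depends on the first Betti number. This is the nullity of an explicit quadratic form, and for large $d$ it is $4$, $5$, $6$ or $7$, according to the class of $d$ modulo $12$.
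\end{abstract}

\maketitle

\section{Introduction}

The irreducible representations of $\Sp_4$ define local systems $\W_\lambda$ on $\A_2$, and so on any locus of abelian surfaces or of genus two curves. Their cohomology is closely tied to modular forms. On a locus of curves it also controls the cohomology of the associated spaces of pointed curves.

Let $d\geq2$, and let $\E_d$ be the stack of principally polarized abelian surfaces with an unordered pair of complementary elliptic subgroups of degree $d$. Ordering the pair gives a double cover $X\to\E_d$. Write $\V_a$ for the $a$th symmetric power of the standard local system on $\A_1$. On $\E_d$, the $\W_\lambda$ are sums of Tate twists of irreducible local systems $\U_{a,b}$ $(a>b\geq0)$ and $\U_a^\pm$ $(a\geq0)$. Here $\U_{a,b}$ is the pushforward of $\V_a\boxtimes\V_b$ from $X$, and $\U_a^\pm$ is the descent of $\V_a\boxtimes\V_a$ in which exchanging the elliptic curves acts by $\pm$ the flip. Petersen \cite[\S5]{Pet} computed the cohomology of these local systems on $\E_d$ in terms of modular forms of level $d$. For the open substack $\B_d=\E_d\times_{\A_2}\M_2$ of $d$-elliptic \emph{curves}, he obtained the Euler characteristics when $d=2$ \cite[\S6]{Pet}.

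The complement $\Delta_d=\E_d\setminus\B_d$ is a disjoint union of modular curves, described by Kani \cite{Kani97}, McMullen \cite{McSpin,McFol} and Bainbridge \cite{Bai}. Their number grows at least linearly with $d$. To find the individual cohomology groups of $\B_d$ one needs the linear relations between the classes of these curves, with coefficients in each local system. The analogous question for $\M_2\subset\A_2$, where the product locus is irreducible, is studied in \cite{Pet16,Wat}. On a compactification of $X$, the class of the whole product locus is computed in \cite{Bai}. We know of no earlier determination of the relations between its components.

In this article we prove the following theorem. Let
\[ I_d=\{(k,l)\mid 0<k<d,\ l\geq1,\ l^2\text{ divides }k(d-k),\ \gcd(l,d)=1\}. \]
The components $\Delta_{k,l}$ of $\Delta_d$ are indexed by the $(k,l)\in I_d$ with $k\leq d/2$. Let $n_a(d)$ be the number of $(k,l)\in I_d$ with $k<d/2$, plus one if both $a$ and $d$ are even.

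\begin{thm}\label{main}
Let $d\geq2$, and let $\U$ be one of the local systems $\U_{a,b}$, $\U_a^\pm$. Then $H^i(\B_d,\U)=0$ for $i>2$, and $H^0(\B_d,\U)=0$ unless $\U=\U_0^+=\Q$. We have
\[ H^1(\B_d,\U_{a,0})=H^1(\A_1,\V_a),\qquad H^1(\B_d,\U_a^+)=\Q(-a-1)^{r_a(d)}, \]
and $H^1$ vanishes in all other cases. There is an exact sequence
\[ 0\to\Q(-a-1)^{c}\to H^2(\E_d,\U)\to H^2(\B_d,\U)\to\bigoplus_{k\leq d/2,\,l}H^1(\Delta_{k,l},\U)(-1)\to0, \]
where $c=n_a(d)-r_a(d)$ if $\U=\U_a^+$, and $c=0$ otherwise. The first term maps into the inner cohomology $H^2_!(\E_d,\U)$, and the last term is given by Proposition \ref{delta}. The numbers $r_a(d)$ are as follows.
\begin{enumerate}
\item For all $d$, we have $r_2(d)=1$, and $r_a(d)=0$ for $a\geq3$.
\item We have $r_1(2)=0$ and $r_1(3)=1$. For $d\geq4$, we have $r_1(d)=1$ if $d$ is even and $r_1(d)=2$ if $d$ is odd.
\item For all $d$, the Betti number $r_0(d)=b_1(\B_d)$ is the nullity of the quadratic form $Q_0$ in \eqref{Q}. For all sufficiently large $d$,
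\[ r_0(d)=\begin{cases}7&\text{if }d\equiv\pm1\pmod6,\\ 6&\text{if }d\equiv3\pmod6,\\ 5&\text{if }d\equiv0\pmod4,\\ 4&\text{if }d\equiv2\pmod4.\end{cases} \]
\end{enumerate}
\end{thm}

The closed formula in (3) is the only assertion not proved for all $d$. Some restriction is necessary there, since $r_0(d)=1,1,2,3$ for $d=2,3,4,5$. We do not determine the point from which the formula holds.

The article is organized as follows. Sections 2 and 3 describe the product locus and reduce the theorem to counting linear relations between Hecke operators. In Section 4 we compute the Gram matrix of these operators by the trace formula, which has no elliptic terms because the curves are disjoint. Section 5 diagonalizes an averaging operator over $\widehat\Z$. In Section 6 we use its eigenfunctions to construct relations, and we settle the case $a\geq2$. Section 7 treats $a=1$, where the upper bound comes from McMullen's classification of Teichm\"uller curves. Section 8 treats $a=0$ by an equidistribution argument. In Section 9 we return to the $\W_\lambda$ and to pointed curves.

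\begin{convention}
Moduli spaces are complex stacks, and cohomology groups are rational mixed Hodge structures. We write $\varphi$ for Euler's function, $\psi(N)$ for the index of $\Gamma_0(N)$ in $\SL_2(\Z)$, and $J=d^2\prod_{p\mid d}(1-p^{-2})$. The adjugate of a $2\times2$ matrix $B$ is $\hat B$.
\end{convention}

\section{The product locus}

The material in this section is known \cite{Kani97,McSpin,Bai}; we recall it in the form we need. By \cite{FK}, the symplectic lattice of a $d$-elliptic surface is
\[ H=\{(v_1+v_2)/d\mid v_i\in L_i,\ v_2\equiv\varepsilon v_1\bmod d\}. \]
Here $L_1$ and $L_2$ are orthogonal of rank two, the form on each is $d$ times a unimodular form, and $\varepsilon\colon L_1/d\to L_2/d$ has determinant $-1$. Let $T$ be the endomorphism of $H$ which is $d$ on $L_1$ and $0$ on $L_2$. By Humbert's lemma (see \cite{Kani94}), every primitive self-adjoint endomorphism $T'$ of rank two with $T'^2=dT'$ is conjugate to $T$ under $\Sp(H)$. Let $\Gamma\subset\Sp(H)$ be the centralizer of $T$. Then
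\[ X=[\HH^2/\Gamma]=[Y(d)^2/\SL_2(\Z/d)], \]
and $\E_d$ is the quotient of $\HH^2$ by the stabilizer of $\{T,d-T\}$.

Let $\D$ be the set of ordered orthogonal decompositions $H=H_1\oplus H_2$ into sublattices of rank two. We identify a decomposition with the projector $\pi$ onto $H_1$. In symplectic bases of $H_1$ and $H_2$,
\begin{equation}\label{block}
T=\begin{pmatrix}k&\hat B\\ B&d-k\end{pmatrix},\qquad k\in\Z,\quad\det B=k(d-k).
\end{equation}
Throughout, $l$ is the content of $B$, and
\[ m=k(d-k),\qquad e=2k-d,\qquad N=m/l^2. \]
Let $\D^+\subset\D$ be defined by $0<k<d$. Put $\iota_\pi=(d-T)\pi\colon L_1\to L_2$. This map has determinant $m$, and $\iota_{1-\pi}=-\iota_\pi$.

\begin{prop}\label{locus}
The locus $\HH_\pi\subset\HH^2$ where $\pi$ is holomorphic is the graph of $\iota_\pi$ if $\pi\in\D^+$, and is empty otherwise. The curves $\HH_\pi$ and $\HH_{\pi'}$ are disjoint unless $\pi'\in\{\pi,1-\pi\}$. The invariants $(k,l)$ identify $\D^+/\Gamma$ with $I_d$, and the stabilizer of $\pi$ in $\Gamma$ is $\Gamma_0(N)$.
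\end{prop}

\begin{proof}
The projector $\pi$ is holomorphic exactly when $\iota_\pi$ is. As $d\geq2$ we have $\iota_\pi\neq0$, so this forces $m>0$. The curves are disjoint because the theta divisor of a product determines its two factors. A matrix of the shape \eqref{block} is primitive exactly when $\gcd(l,d)=1$. So the orbits correspond to such matrices modulo $\SL_2(\Z)^2$, and the remaining assertions follow from the Smith normal form of $B$.
\end{proof}

Thus $\Delta_d$ is smooth, with the components listed in the introduction. We write $P$ for its preimage in $X$ or in any cover of $X$.

\section{Local systems on the product locus}

Let $w_N=N^{-1/2}\sm0{-1}N0$. It acts as an involution on $H^*(Y_0(N),\V_{2j})$.

\begin{prop}\label{delta}
If $a+b$ is odd, then $H^*(\Delta_{k,l},\U_{a,b})=0$. For $k<d/2$ and $a+b$ even,
\begin{align*}
H^*(\Delta_{k,l},\U_{a,b})&=\bigoplus_{j=(a-b)/2}^{(a+b)/2}H^*(Y_0(N),\V_{2j})(j-\tfrac{a+b}2),\\
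H^*(\Delta_{k,l},\U_a^\pm)&=\bigoplus_{j=0}^aH^*(Y_0(N),\V_{2j})^{w_N=\pm(-1)^j}(j-a).
\end{align*}
For $k=d/2$, one takes the part of the right hand sides on which $w_N=(-1)^a$.
\end{prop}

\begin{proof}
The stack $\Delta_{k,l}$ is the quotient of $\HH_\pi$ by the group preserving both $\{\pi,1-\pi\}$ and $\{T,d-T\}$. Choose bases in which $B=\sqrt m\,w_N$, and identify $H_2\otimes\R$ with $V=H_1\otimes\R$ by $w_N$. Then $H\otimes\R=V\otimes\R^2$, and $\pi$ and $T/d$ are orthogonal projectors of $\R^2$. Rotate coordinates so that $T$ is diagonal.

Interchanging the chosen bases of $H_1$ and $H_2$ exchanges both pairs, and acts as $\pm w_N\otimes\sm0{-1}10$. An element exchanging only one pair exists exactly when $k=d/2$, and then $w_N\otimes\sm100{-1}$ is one. Together with $\Gamma_0(N)\otimes1$, these elements generate the group.

The element $-1$ acts on $\V_a\otimes\V_b$ by $(-1)^{a+b}$, and $1\otimes\sm100{-1}$ acts by $(-1)^b$. The rotation acts on $\U_a^\pm$ as $\pm(-1)^a$ times the flip, and the flip is $(-1)^{a-j}$ on $\V_{2j}\subset\V_a\otimes\V_a$. The Clebsch--Gordan rule now gives the result.
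\end{proof}

The K\"unneth formula on $Y(d)^2$ shows that $H^i(\E_d,\U)=0$ for $i>2$. It also shows that $H^1(\E_d,\U)=0$, except that $H^1(\E_d,\U_{a,0})=H^1(\A_1,\V_a)$. By Proposition \ref{delta}, $H^0(\Delta_d,\U)$ vanishes unless $\U=\U_a^+$, in which case it is $\Q(-a)^{n_a(d)}$. The Gysin sequence therefore gives all of Theorem \ref{main} except (1)--(3), with $r_a(d)$ the dimension of the kernel of
\begin{equation}\label{gysin}
H^0(\Delta_d,\U_a^+)(-1)\longrightarrow H^2(\E_d,\U_a^+).
\end{equation}
The image has weight $2a+2$, so it lies in the inner cohomology.

\begin{defn}
Let $Z_a$ be the space of real functions $z$ on $I_d$ with $z(d-k,l)=(-1)^az(k,l)$. We identify it with the source of \eqref{gysin}, tensored with $\R$, by placing the section $z(\pi)\Sym^a\iota_\pi$ on $\HH_\pi$. Let $\Rel_a\subset Z_a$ be the kernel of \eqref{gysin}. Put $\deg z=\sum_{I_d}\psi(N)z(k,l)$.
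\end{defn}

Fix a multiple $d'\geq3$ of $d$. Let $\Gamma_i\subset\SL(L_i)$ be the principal congruence subgroup of level $d'$, and put $Y_i=\HH/\Gamma_i$. Use the slash operator of weight $a+2$, normalized by the factor $\det^{a+1}$, and define
\[ \mathsf T_z=\frac12\sum_{\pi\in\D^+/\Gamma_2}z(\pi)\,(\,\cdot\,|\iota_\pi)\colon S_{a+2}(\Gamma_2)\to S_{a+2}(\Gamma_1). \]
Pull back the image of $z$ under \eqref{gysin} to $Y_1\times Y_2$, and view it as a map $H^1_c(Y_2,\V_a)\to H^1(Y_1,\V_a)$. It is the action of the corresponding sum of Hecke correspondences, followed by $H^1_c\to H^1$. By the Eichler--Shimura isomorphism, $z\in\Rel_a$ if and only if $\mathsf T_z=0$.

\section{The trace formula}

\begin{defn}
An \emph{edge} is a matrix of positive integers with trace $d$ and determinant $0$. It can be written uniquely as
\[ \begin{pmatrix}k&c\\ b&d-k\end{pmatrix}=\begin{pmatrix}xy&x'y\\ xy'&x'y'\end{pmatrix},\qquad x,x',y,y'>0,\quad\gcd(y,y')=1. \]
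Put $\alpha=xx'$, $\beta=yy'$, $g=\gcd(x,x')$ and $w=\varphi(g)/g$. For $0<r<d$, the $r$th \emph{river} is the sequence of edges which starts at $(x,x';y,y')=(r,d-r;1,1)$, proceeds by the steps
\[ (x,x'-x;\,y+y',y')\ \text{ if }x<x',\qquad(x-x',x';\,y,y+y')\ \text{ if }x>x', \]
and stops when $x=x'$.
\end{defn}

These are Conway's rivers \cite{Con} for the binary quadratic forms of discriminant $d^2$. Running the steps backwards shows that every edge lies in exactly one river. A river has fewer than $d$ edges. Along it $g=\gcd(r,d)$ is constant, $\alpha$ decreases and $\beta$ increases. We write $i\sim j$ if the edges $i,j$ lie in the same river, and then put
\[ m_{ij}=\min(\alpha_i\beta_j,\alpha_j\beta_i)\leq\sqrt{m_im_j}. \]
There are two symmetries. Transposition reverses rivers and exchanges $\alpha$ with $g^2\beta$. The \emph{mirror} symmetry $(x,x';y,y')\mapsto(x',x;y',y)$ replaces $k$ by $d-k$ and exchanges the two kinds of step. Both exchange $b$ and $c$.

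For an edge $i$, let $h$ be the largest divisor of $\gcd(b,c)$ prime to $d$. For a function $z$ on $I_d$ put
\[ \bar z_i=\frac1h\sum_{\nu\bmod h}z(k,\gcd(h,\nu)). \]
There are $\psi(N)$ Hermite forms $B=\sm b\nu0c$, with $\nu$ taken modulo $c$, of determinant $m$ and content $l$. The content is prime to $d$ exactly when $\nu$ is prime to $g$. Hence
\begin{equation}\label{mass}
\sum_{I_d}\psi(N)z(k,l)=\sum_iw_ic_i\bar z_i=\sum_iw_ib_i\bar z_i.
\end{equation}
Define a quadratic form on $Z_a$ by
\begin{equation}\label{Q}
Q_a(z)=\frac{(a+1)d}6\sum_{I_d}\psi(N)m^az(k,l)^2-\sum_{i\sim j}w_i\bar z_i\bar z_jm_{ij}^{a+1}+\delta_{a,0}\frac2J(\deg z)^2.
\end{equation}
The middle sum is over ordered pairs. It is the analogue of the contribution of the cusps to the intersection numbers of Hirzebruch and Zagier \cite{HZ}.

\begin{prop}\label{gram}
The form $Q_a$ is positive semidefinite, and its null space is $\Rel_a$.
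\end{prop}

We first explain how rivers arise from cusps. Let $\xi_1\in L_1$ and $\xi_2\in L_2$ be primitive, and let $\ell=H\cap(\Q\xi_1+\Q\xi_2)$, oriented by $\xi_1\wedge\xi_2$. Call an oriented basis $(u_1,u_2)$ of $\ell$ \emph{positive} if the coordinates of $\xi_1$ and the entries of $T|_\ell$ are positive. Then $T|_\ell$ is an edge, and
\[ \xi_1=yu_1+y'u_2,\qquad g\xi_2=-x'u_1+xu_2. \]
The two kinds of step replace the basis by $(u_1,u_2-u_1)$ and $(u_1-u_2,u_2)$. Complete $u_1,u_2$ to a symplectic basis by $u_1^*,u_2^*$. The decompositions with $u_1\in H_1$ and $u_2\in H_2$ are
\begin{equation}\label{family}
H_1=\la u_1,u_1^*+ju_2\ra,\quad H_2=\la u_2,u_2^*+ju_1\ra,\qquad j\in\Z.
\end{equation}

\begin{lem}\label{cusps}
The positive bases of $\ell$, if there are any, correspond bijectively to the edges of one river. The $r$th river occurs for a proportion $g\varphi(g)/J$ of the pairs $(\xi_1,\xi_2)$ modulo $d$.

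Every $\pi\in\D^+$ with $\iota_\pi\xi_1\in\Q\xi_2$ occurs, up to $\pi\mapsto1-\pi$, exactly once in a family \eqref{family} attached to a positive basis. On the family of the edge $i$, the mean of $z(\pi)$ is $\bar z_i$. In oriented bases of $L_1,L_2$ beginning with $\xi_1,\xi_2$,
\[ \iota_\pi=-\begin{pmatrix}g\beta_i&*\\0&\alpha_i/g\end{pmatrix}, \]
where $*$ runs through a residue class modulo $dg$.
\end{lem}

\begin{proof}
Backward steps lead from a positive basis to one with $\xi_1=u_1+u_2$. Two oriented bases of this form differ by $u_1\mapsto u_1+j\xi_1$, which changes $x$ by $jd$. So at most one is positive, and the first assertion follows.

The $r$th river occurs if and only if $\Z\xi_1+\Z\xi_2$ has index $d/g$ in $\ell$ and $(r\xi_1-g\xi_2)/d\in H$. Take coordinates on $L_2/d$ with $\varepsilon\xi_1=(1,0)$ and $\xi_2=(s_1,s_2)$. The conditions become $\gcd(s_2,d)=d/g$ and $gs_1\equiv-r\pmod d$. They hold for $g\varphi(g)$ of the $J$ primitive vectors.

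If $\iota_\pi\xi_1\in\Q\xi_2$, then $\pi$ preserves $\ell$, so $\ell$ has a basis with $u_1\in H_1$ and $u_2\in H_2$. Fix the signs by requiring $\xi_1$ to have positive coordinates. The basis is then positive for exactly one of $\pi$ and $1-\pi$. In the bases \eqref{family} we have $B=\sm b{\nu-je}0c$ for some $\nu$. Since $e^2+4bc=d^2$, the integer $e$ is prime to $h$, and this gives the mean of $z$.

Finally, $du_1=x\xi_1-gy'\xi_2$ gives $\iota_\pi\xi_1=-g\beta\xi_2$. The second basis vector of $L_1$ is congruent to $xu_1^*+x'u_2^*$ modulo $\ell$. Increasing $j$ by one changes its image under $\pi$ by $xu_2-x'u_1=g\xi_2$, and so its image under $\iota_\pi$ by $dg\xi_2$.
\end{proof}

We use the following case of the Eichler--Selberg trace formula \cite{Shi}, \cite[\S6.4]{Miy}; see \cite{Popa} for the cuspidal term written as a sum over cusps. Let $\mu$ be the index of the image of $\Gamma_1$ in $\mathrm{PSL}_2(\Z)$. Let $\Sigma\subset\GL_2^+(\Q)$ be a double coset of $\Gamma_1$ without elliptic elements. The real part of its trace on $S_{a+2}(\Gamma_1)$ is the sum of these terms:
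\begin{itemize}
\item $(a+1)\mu t^a/12$ for each scalar $t\in\Sigma$;
\item $-\frac12\operatorname{sgn}(t)^a\min(|t|,|t'|)^{a+1}/|t'|$ for each cusp, represented by a line, and each coset in $\Gamma_1\backslash\Sigma$ containing an element that preserves the line, with eigenvalue $t$ on it and $t'$ on the quotient;
\item $|\Gamma_1\backslash\Sigma|$, if $a=0$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{gram}]
It suffices to prove that
\[ \operatorname{tr}(\mathsf T_z\mathsf T_z^*)=\frac{\mu^2}{2d^2J}\,Q_a(z), \]
where the adjoint is taken for the Petersson product. The operator on the left is the sum of $\frac14z(\pi)z(\pi')(\,\cdot\,|\hat\iota_{\pi'}\iota_\pi)$ over $\pi$ modulo $\Gamma_2$ and $\pi'$ modulo $\Gamma_1$. A fixed point of $\hat\iota_{\pi'}\iota_\pi$ in $\HH$ gives a point of $\HH_\pi\cap\HH_{\pi'}$. So there are no elliptic elements, and the only scalars are $\pm m$, for $\pi'\in\{\pi,1-\pi\}$.

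The map $\Gamma\to\SL(L_1)$ is onto, with kernel $\Gamma(d)$. It embeds the stabilizer of $\pi$ as a subgroup of index $\psi(N)$, by comparison of covolumes. Hence there are $\psi(N)[\Gamma(d):\Gamma(d')]=2\mu\psi(N)/dJ$ orbits of $\Gamma_2$ of type $(k,l)$, and likewise for $\Gamma_1$. This gives the first and last terms of \eqref{Q}.

The cuspidal term is a sum over the $(\mu/d')^2$ pairs of cusps, represented by $(\xi_1,\xi_2)$, and over $\pi,\pi'$ as in Lemma \ref{cusps}. Restricting to positive bases cancels the factor $\frac14$. Let $\pi$ belong to the edge $i$ and $\pi'$ to the edge $j$. By the lemma there are $d'\alpha_i/dg^2$ choices of $\pi$ modulo the stabilizer of $\xi_2$ in $\Gamma_2$, and $d'\beta_j/d$ choices of $\pi'$ modulo the stabilizer of $\xi_1$ in $\Gamma_1$. We have $t=\alpha_j\beta_i$ and $t'=\alpha_i\beta_j$. So the pair $(i,j)$ contributes
\[ -\frac{d'^2}{2d^2g^2}\,\bar z_i\bar z_jm_{ij}^{a+1}. \]
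Average over the signs of $\xi_1,\xi_2$ and sum over the pairs of cusps. Each river is then counted $(\mu/d')^2g\varphi(g)/J$ times, which gives the middle term.
\end{proof}

\begin{ex}
For $d=5$ one finds $Q_1(z)=\frac43\bigl(3z(1,1)-2z(1,2)-3z(2,1)\bigr)^2$, so $r_1(5)=2$. For $d\leq5$ there are no cusp forms of weight two and level $d$, so $Q_0=0$ and $r_0(d)=n_0(d)$.
\end{ex}

\section{Averaging over decompositions}

Let $G=\Sp_4(\widehat\Z)$ and $\widehat H=H\otimes\widehat\Z$. The group $G$ acts transitively on the space $\widehat\D$ of decompositions of $\widehat H$ and on the projective space $\PP(\widehat H)$. Give both their invariant probability measures. For a function $F$ on $\PP(\widehat H)$, let $RF(\pi)$ be its mean over $\PP(H_1)$. The adjoint is given by letting $R^*f(u)$ be the mean of $f$ over the decompositions with $u\in H_1$. Put
\[ M=RR^*,\qquad(\sigma f)(\pi)=f(1-\pi). \]
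We call $f$ even or odd if $\sigma f=f$ or $\sigma f=-f$.

These operators are tensor products over the primes. Let $q>1$ be a power of a prime $p$. A function defined modulo $q$ is \emph{new} if it is orthogonal to those defined modulo $q/p$. Equivariant operators preserve both kinds of function. Define
\[ \F F(v)=\sum_{u\in\PP(H/q),\ \la u,v\ra=0}F(u). \]
If $q>p$, let $\Pi$ be the orthogonal projector which averages $F$ over $u+(q/p)u^\perp$.

\begin{lem}\label{local}
On new functions modulo $q$ we have $\F^2=q^2$, $R\F=q\sigma R$, and
\[ \psi(q)R^*R=\begin{cases}1-\F^{-1}&\text{if }q=p,\\ 1-\Pi&\text{if }q>p.\end{cases} \]
\end{lem}

\begin{proof}
View a new function $F$ as a function on $H/q$ supported on primitive vectors. By the formula for Ramanujan sums, its Fourier transform is $q\F F$. Fourier inversion gives $\F^2=q^2$.

For the rest, let $1_v$ be the indicator function of a point, and compute modulo functions of lower level. The value $R\F1_v(\pi)$ is $1/\psi(q')$, where $q'$ is the order of $\pi v$ in $H/q$. Therefore
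\begin{equation}\label{swap}
R\F1_v\equiv\tfrac p{p+1}[v\in H_2]=q\sigma R1_v.
\end{equation}
Moreover $R^*[v\in H_2]=q^{-1}\phi_v$, where $\phi_v$ is the indicator of the set of $u\perp v$ with $u\not\equiv v\pmod p$. Thus $\psi(q)R^*R\F1_v\equiv\phi_v$. If $q=p$, then $\phi_v=(\F-1)1_v$. If $q>p$, then $\Pi$ fixes $\F1_v-\phi_v$ and sends $\phi_v$ to a function of lower level, so $\phi_v\equiv(1-\Pi)\F1_v$.
\end{proof}

Let $C_q^+$ and $C_q^-$ be the even and odd parts of the image of $R$ on new functions modulo $q$. By the lemma, $M$ commutes with $\sigma$. Its nonzero local eigenvalues are $1$ on the constants, and
\[ \frac1p\ \text{ on }C_p^-,\qquad\frac{p-1}{p(p+1)}\ \text{ on }C_p^+,\qquad\frac1{\psi(q)}\ \text{ on }C_q^\pm\quad(q>p). \]
For $n=0,1,2$ put
\[ \N_n=\Bigl\{f\Bigm|\sigma f=(-1)^nf,\ Mf=\tfrac{(n+1)(n+2)}{12}f\Bigr\}. \]
Multiplying local eigenvalues gives the following.

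\begin{cor}\label{spectrum}
We have $0\leq M\leq1$. Moreover $M\leq\frac12$ on odd functions, and $M\leq\frac16$ on even functions of mean zero. The space $\N_2$ consists of the constants, and
\[ \N_1=C_2^-,\qquad\N_0=C_2^+\oplus C_3^+\oplus C_4^+\oplus(C_2^-\otimes C_3^-). \]
\end{cor}

\begin{lem}\label{wall}
Let $F=R^*f$, and let $\tilde f$ be the mean of $f$ over a family \eqref{family}. If $f\in\N_1$, then
\[ F(u_1)+F(u_2)+F(u_1+u_2)=0,\qquad\tilde f=\tfrac23\bigl(F(u_1)-F(u_2)\bigr). \]
If $f\in\N_0$, or if $f$ is constant, then
\begin{equation}\label{cross}
\tilde f=F(u_1)+F(u_2)-\tfrac12\bigl(F(u_1+u_2)+F(u_1-u_2)\bigr).
\end{equation}
\end{lem}

\begin{proof}
The constant case is clear. Let $f\in C_p^\pm$. Then $\F F=\pm pF$ and $(1\mp1/p)f=(p+1)RF$. Modulo $p$, the $p$ lines $\PP(H_1)$ of the family pass through $u_1$ and cover $\PP(u_2^\perp)\setminus\PP(\ell)$ once. If $S$ is the sum of $F$ over $\PP(\ell/p)$, we get
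\[ (1\mp1/p)\tilde f=F(u_1)\pm F(u_2)-S/p. \]
For the upper sign and $p=2,3$, this is \eqref{cross}. For the lower sign we have $S=0$, because $\F1_{\PP(\ell)}=1+p1_{\PP(\ell)}$. This proves the assertion about $\N_1$. For a product $f_2f_3\in C_2^-\otimes C_3^-$, with $F_p=R^*f_p$, it also shows that both sides of \eqref{cross} equal $\frac12(F_2(u_1)-F_2(u_2))(F_3(u_1)-F_3(u_2))$.

It remains to treat $f\in C_4^+$. Here $\Pi F=0$, so Fourier expansion along the fibres of $\PP(H/4)\to\PP(H/2)$ gives
\[ F(u)=\sum_v\kappa(u,v),\qquad\kappa(u+2h,v)=(-1)^{\la h,v\ra}\kappa(u,v). \]
The sum is over the six points $v\neq u$ of $\PP(H/2)$ orthogonal to $u$. It follows that $\F F(v)=4\sum_u\kappa(u,v)$, where the six points $u$ modulo $2$ are lifted so as to be orthogonal to $v$ modulo $4$. This is the Fourier expansion of $\F F$. So $\F F=4F$ means that $\kappa(u,v)=\kappa(v,u)$ whenever $u\perp v$ modulo $4$.

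Now $f(\pi)=6RF(\pi)=2\sum\kappa(u,v)$, summed over the nine pairs in $\PP(H_1/2)\times\PP(H_2/2)$, with lifts taken in $H_1$ and $H_2$. Average over $j$ in \eqref{family}. The four terms with $u\not\equiv u_1$ and $v\not\equiv u_2$ change sign under $j\mapsto j+2$. The others give
\begin{align*}
\tilde f&=2\kappa(u_1,u_2)+\sum_{v\notin\ell}\kappa(u_1,v)+\sum_{u\notin\ell}\kappa(u_2,u)\\
&=F(u_1)+F(u_2)-\kappa(u_1+u_2,u_1)-\kappa(u_1+u_2,u_2).
\end{align*}
The last two terms are exactly the terms of $F(u_1+u_2)$ which do not change sign when $2u_2$ is added. This proves \eqref{cross}.
\end{proof}

For $\delta\in\widehat\Z$, let $T_\delta$ be the matrix \eqref{block} with $d=\delta$, $k=0$ and $B=\sm1000$. Let $G_\delta\subset G$ be its centralizer. We identify $T_d$ with $T$, so that a continuous $G_d$-invariant function on $\widehat\D$ gives a function on $I_d$.

\begin{lem}\label{inv}
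The space $\N_1^{G_\delta}$ has dimension one if $\delta$ is odd, and is zero otherwise. The space $\N_0^{G_\delta}$ has dimension $2$ if $\delta\equiv2\pmod4$, dimension $4$ if $\delta$ is prime to $6$, and dimension $3$ otherwise.

For $f$ in these spaces, $f(\pi)$ depends only on the matrix \eqref{block} modulo $12$. If $u\in\ell$, then $R^*f(u)$ depends only on $u$ and $T_\delta|_\ell$.
\end{lem}

\begin{proof}
Let $q\in\{2,3,4\}$. Suppose first that $p\nmid\delta$. Then $H/q=L_1/q\oplus L_2/q$, and the orbits on $\PP(H/q)$ are classified by the orders of the two components. Modulo lower level, a basis of the invariants is given by the indicators of $\PP(L_1/q)$ and $\PP(L_2/q)$. They are exchanged by $\F/q$, by the count which gave \eqref{swap}, and they are killed by $\Pi$ if $q=4$. So each of $C_q^\pm$ contains one invariant, up to scalars.

Suppose that $p\mid\delta$. Then $B\not\equiv0\pmod p$, so the orbits on $p$-adic decompositions are classified by $k$. Replacing $H_1=\la u,u^*\ra$ by $\la u,u^*+h\ra$, with $h\in H_2$, replaces $k$ by $k+\la Bu,h\ra$. Taking $Bu$ primitive shows that the invariants modulo $q$ are the functions of $k$ modulo $q$. It also shows that on each fibre of the reduction of decompositions from modulo $4$ to modulo $2$, the affine function $k$ takes its two possible values equally often. Thus the new invariants are spanned by:
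\begin{itemize}
\item the function $[p\mid k]$ minus its mean, if $q=2,3$;
\item the character $\chi_{-q}(k)$, if $q=3,4$;
\item the function $\operatorname{Re}(\sqrt{-1}^{\,k})$, if $q=4$.
\end{itemize}
For a given $q$ these have different parities under $k\mapsto\delta-k$, so they are eigenfunctions of $M$.

By the same formula, $R^*f(u)$ is the mean of $f$ over $k+b\Z_p$, where $b$ is the content of $Bu$. Since $p\mid b$ implies $p\mid k$, the characters are killed by $R^*$. The other functions are not killed, as one sees by taking $u\in\ker T_\delta$. The first of them is even, and the last is even exactly when $4\mid\delta$.

The dimensions now follow from Corollary \ref{spectrum}. The final assertions follow from the descriptions of $f$ and $R^*f$ just given.
\end{proof}

\section{Construction of relations; the case $a\geq2$}

For $0\leq a\leq n\leq2$, let $\gamma_{n,a}$ be $1$, $(n+1)e$ or $3(e^2-m)$, according as $n-a$ is $0$, $1$ or $2$. The next proof telescopes powers of quadratic forms along a river. For constant $f$, sums of this kind appear in the work of Zagier \cite{Zag}.

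\begin{prop}\label{relations}
Let $d\geq2$. We have $1\in\Rel_0$. If $0\leq a\leq n\leq2$ and $f\in\N_n^{G_d}$, then $\gamma_{n,a}f\in\Rel_a$.
\end{prop}

\begin{proof}
The divisor of Igusa's form $\chi_{10}$ is twice the product locus. In Siegel space, $\HH^2$ meets each component of that locus transversely, since they are distinct totally geodesic hypersurfaces. So the class of $P$ in $Y_1\times Y_2$ is a multiple of the Hodge class, which vanishes because $H^2(Y_i)=0$. Thus $1\in\Rel_0$.

Now write $\gamma=\gamma_{n,a}$ and $F=R^*f$. Fix a river, realized as in Lemma \ref{cusps}. For an edge with basis $(u_1,u_2)$, put $F_1=F(u_1)$ and $F_2=F(u_2)$. By Lemma \ref{inv}, these depend only on the edge. The coordinates of $s\xi_1+tg\xi_2$ in this basis are
\[ \eta=ys-x't,\quad\eta'=y's+xt,\qquad\text{and we put}\quad v=\eta\eta'=\beta s^2+est-\alpha t^2. \]
Define forms $\rho^\pm$ of degree $2n+2$ in $s,t$ as follows. For $n=2$, take $f=1$ and $\rho^\pm=\frac14v^2(\eta\pm\eta')^2$. For $n=1$, take $\rho^\pm=\frac13v(\eta\pm\eta')(F_1\eta\mp F_2\eta')$. For $n=0$, let $\rho^\pm$ be the quadratic form which agrees with $F/2$ on $u_1$, $u_2$ and $u_1\mp u_2$. A step replaces $(\eta,\eta')$ by $(\eta+\eta',\eta')$ or $(\eta,\eta+\eta')$. In all three cases Lemma \ref{wall} gives
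\begin{gather*}
\rho_i^+=\rho_{i+1}^-,\qquad\rho_i^+-\rho_i^-=\bar f_iv_i^{n+1},\\
\rho^+\in\frac{v^n}{n+2}\bigl(F_1\eta^2+(-1)^nF_2\eta'^2\bigr)+\R v^{n+1}.
\end{gather*}

Let $\mathsf c(\rho)$ be the coefficient of $s^{n+2+a}t^{n-a}$ in $\rho$, and let $\mathsf c'(\rho)$ be $(-1)^{a+1}$ times the coefficient of $s^{n-a}t^{n+2+a}$. Then $\mathsf c(v^{n+1})=\gamma\beta^{a+1}$ and $\mathsf c'(v^{n+1})=\gamma\alpha^{a+1}$. Put $\Lambda_i=\alpha_i^{a+1}\mathsf c-\beta_i^{a+1}\mathsf c'$. Summing separately over $j\leq i$ and $j>i$, we obtain
\begin{equation}\label{row}
\sum_{j\sim i}\gamma_j\bar f_jm_{ij}^{a+1}=\Lambda_i(\rho_i^+)-\alpha_i^{a+1}\mathsf c(\rho^-_{\rm first})+\beta_i^{a+1}\mathsf c'(\rho^+_{\rm last}).
\end{equation}

We evaluate the first term on the right, omitting the index $i$. The functional $\Lambda$ kills $v^{n+1}$ and $stv^n$, and
\[ b\eta^2-c\eta'^2=ev-d^2st,\qquad b\eta^2+c\eta'^2=\tfrac d2(s\partial_s-t\partial_t)v. \]
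It follows that $b\Lambda(v^n\eta^2)=c\Lambda(v^n\eta'^2)=\frac{(a+1)d}{n+1}\gamma m^{a+1}$. Therefore
\begin{equation}\label{lambda}
\Lambda(\rho^+)=\frac{(a+1)d}{(n+1)(n+2)}\,\gamma m^a\bigl(cF_1+(-1)^nbF_2\bigr).
\end{equation}
Let $z\in Z_a$. Multiply \eqref{lambda} by $w_i\bar z_i$ and sum over all edges. The two summands contribute equally, by the mirror symmetry. As in \eqref{mass}, the first gives a sum over Hermite forms. Those of type $(k,l)$ are permuted transitively by $\SL(H_1)$, so the mean of $F_1$ over them is $RF=Mf$. Hence
\begin{equation}\label{paired}
\sum_iw_i\bar z_i\Lambda_i(\rho_i^+)=\frac{2(a+1)d}{(n+1)(n+2)}\sum_{I_d}\psi(N)m^a\gamma\,z\,Mf.
\end{equation}
Since $f\in\N_n$, this cancels the first term of the bilinear form $Q_a(\gamma f,z)$.

At the first edge of a river $\eta-\eta'=-dt$, and at the last edge $\eta+\eta'=ds/g$. So $t^n$ divides $\rho^-_{\rm first}$ and $s^n$ divides $\rho^+_{\rm last}$. If $a>0$, the last two terms of \eqref{row} therefore vanish, and $Q_a(\gamma f,z)=0$ as required. If $a=0$, then
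\[ \mathsf c(\rho^-_{\rm first})=\frac{d^nF(\xi_1)}{n+2},\qquad\mathsf c'(\rho^+_{\rm last})=-g^2\,\frac{(-d)^nF(\xi_2)}{n+2}. \]
The numbers $F(\xi_1),F(\xi_2)$ do not depend on the river, since $\Gamma$ is transitive on the primitive vectors of each $L_i$. By transposition, $\sum w_i\bar z_i\alpha_i=\sum w_i\bar z_ig_i^2\beta_i$; call this sum $S(z)$. Thus $Q_0(\gamma f,\cdot)$ is a linear combination of $S$ and $\deg$.

The computation up to \eqref{paired}, and that of the boundary terms, also apply to $n=0$ and $f=1$. They show that $Q_0(1,\cdot)$ is $S$ plus a multiple of $\deg$. But $Q_0(1,\cdot)=0$, so $S$ is a multiple of $\deg$. Hence $Q_0(\gamma f,\cdot)$ is a multiple of $\deg$. It vanishes at $z=1$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
For $n=a=2$, equations \eqref{row} and \eqref{lambda} say that
\[ \sum_{j\sim i}m_{ij}^3=\tfrac d4m_i^2(b_i+c_i). \]
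Let $a\geq2$. Since $m_{ij}\leq\sqrt{m_im_j}$, we have
\[ \bar z_i\bar z_jm_{ij}^{a+1}\leq\tfrac12\bigl(m_i^{a-2}\bar z_i^2+m_j^{a-2}\bar z_j^2\bigr)m_{ij}^3. \]
Using $\bar z_i^2\leq\overline{(z^2)}_i$ and \eqref{mass}, we deduce that
\[ \sum_{i\sim j}w_i\bar z_i\bar z_jm_{ij}^{a+1}\leq\frac d4\sum_iw_i(b_i+c_i)m_i^a\bar z_i^2\leq\frac d2\sum_{I_d}\psi(N)m^az^2. \]
Thus $Q_a(z)\geq\frac{(a-2)d}6\sum\psi(N)m^az^2$, and $\Rel_a=0$ for $a\geq3$.

If $z\in\Rel_2$, all these inequalities are equalities. So $\bar z$ is constant on each river, and for each edge the values averaged in $\bar z_i$ are all equal. The river $r=1$ has $b=1$ and passes through every $k$, so $z(k,1)$ is constant. The edge with $b=l$ and $c=m/l$ gives $z(k,l)=z(k,1)$. Hence $z$ is constant. Conversely, $1\in\Rel_2$ by Proposition \ref{relations}.
\end{proof}

\section{The case $a=1$; Weierstrass curves}

As $Z_1=0$ for $d=2$, assume $d\geq3$. By Proposition \ref{relations}, $e$ is a nonzero element of $\Rel_1$. If $d$ is odd, $\Rel_1$ also contains $f=R(1_{\PP(L_1/2)}-1_{\PP(L_2/2)})$. From \eqref{block} we find $f(k,1)=(-1)^{k+1}/3$. For $d\geq5$ the function $e$ has the same sign at $k=1$ and $k=2$, so $e$ and $f$ are independent. This gives the lower bounds in Theorem \ref{main}(2).

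The Hodge bundle on $X$ is the sum $\omega_1\oplus\omega_2$ of those of the two elliptic curves. The \emph{Weierstrass curve} $W_{d^2}\subset X\setminus P$ is the locus where the differentials in $\omega_1$ have a double zero. It is a finite union of Teichm\"uller curves. McMullen \cite{McSpin} proved that it has two components if $d\geq5$ is odd, and one otherwise; the case of prime $d$ is due to Hubert and Leli\`evre \cite{HL}. So Theorem \ref{main}(2) follows from the next proposition.

\begin{prop}
The number $r_1(d)$ is at most the number of components of $W_{d^2}$.
\end{prop}

The proof uses a meromorphic modular form $A_0$ of nonparallel weight which cuts out $W_{d^2}$. This description of the Weierstrass curve is due to McMullen, Bainbridge and M\"oller--Zagier \cite{McFol,Bai,MZ}. We verify the properties that we need.

\begin{proof}
Let $Y=Y(d)^2$, and let $W\subset Y$ be the preimage of $W_{d^2}$. In $X(d)^2$, the closure of $P$ meets the boundary only at pairs of cusps, with branches $q_1^i=\zeta q_2^j$. Let $\bar Y$ be a sufficiently fine equivariant toric blow-up at these points. Then $\bar P$ meets the boundary $\partial$ only in exceptional curves, and $\partial+\bar P$ has normal crossings. Moreover $\bar Y$ maps to the coarse space $\overline M_2$, since this is a toroidal compactification of the coarse space of $\A_2$. We have $\Omega^1_{\bar Y}(\log\partial)=\omega_1^2\oplus\omega_2^2$.

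\emph{Step 1: a relation gives a modular form.} Put $\U=\V_1\boxtimes\V_1$. As $H^1(Y,\U)=0$, an element $z\in\Rel_1$ is the residue of a unique class in $H^1(Y\setminus P,\U)$, and this class has type $(2,2)$. By Hodge theory \cite{Sai}, $F^2H^1(Y\setminus P,\U)$ is the first hypercohomology of
\[ F^2\to\Omega^1(\log(\partial+\bar P))\otimes F^1\to\Omega^2(\log(\partial+\bar P))\otimes F^0, \]
where $F^\bullet$ is the Hodge filtration of the canonical extension. Here $F^2=\omega_1\omega_2$ and $F^1/F^2=\omega_1^{-1}\omega_2\oplus\omega_1\omega_2^{-1}$. Project the middle term to $\omega_2^2(\bar P)\otimes\omega_1^{-1}\omega_2$. This kills the image of $F^2$, because differentiating $F^2$ in the second variable produces only the summand $\omega_1\omega_2^{-1}$. We obtain an $\SL_2(\Z/d)$-invariant section
\[ \Psi_z\in H^0\bigl(\bar Y,\omega_1^{-1}\omega_2^3(\bar P)\bigr). \]
Its residue along $\HH_\pi$ is a nonzero multiple of $z(\pi)$, since an isogeny has nonzero derivative. So the linear map $z\mapsto\Psi_z$ is injective.

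The strict transform of $X(d)\times\{\text{cusp}\}$ is disjoint from $\bar P$, and the line bundle has negative degree on it. Hence $\Psi_z$ vanishes on each of these curves.

\emph{Step 2: restriction to $W$.} Local generators of $\omega_1,\omega_2$ determine an equation
\[ y^2=A_0x^6+A_1x^5+\dots+A_6 \]
in which they are $dx/y$ and $x\,dx/y$. This remains true for families of irreducible stable curves. Rescaling the generators shows that $A_i$ is a section of $\omega_1^{i-2}\omega_2^{4-i}$. The curve $W$ is the zero set of $A_0$, and $A_1$ has no zero on it.

At a cusp of a Teichm\"uller curve, the limit is obtained by pinching the core curves of the cylinders in a periodic direction \cite{Mas}. The limit differential has a pole at each node, and its double zero is at a smooth point. Every component of the limit curve contains a zero, so that curve is irreducible. Thus $\bar W\cap\bar P=\emptyset$. Also $x=\infty$ remains a simple root of the sextic, so $A_1$ has neither zeros nor poles on the normalization of $\bar W$.

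It follows that $\Psi_z/A_1$ is constant on each component of $W$. By invariance it defines a function on the set of components of $W_{d^2}$.

\emph{Step 3: this function determines $z$.} Suppose $\Psi_z|_W=0$. Restrict $\Psi_z/A_0$ to a fibre $\{\tau_1\}\times X(d)$, with $\tau_1\in Y(d)$. It is a meromorphic section of the negative line bundle $\omega_2^{-1}$, so it suffices to show that it has no poles.

Along the fibre, a generator of $\omega_1$ has constant periods. Periods are local coordinates on the stratum of differentials with a double zero, which is the reduced divisor $A_0=0$. So the fibre is transverse to this stratum, and $A_0$ has simple zeros at the points of $W$.

Up to a constant, the sextic is the Siegel modular form $\chi_{6,3}/\chi_5$. On the product locus $\chi_5$ vanishes, while $\chi_{6,3}$ is a nonzero sextic whose only roots are the two factors of the product \cite[\S\S5--6]{CFG}. The eigenlines of $T$ differ from these factors, since $B$ is invertible over $\Q$. Hence $A_0$ has a pole at each point of $P$.

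At a cusp of the fibre, the monodromy is the transvection along a primitive vector $\xi_2$ of $H$. The limit curve is irreducible; otherwise the first elliptic curve would be a polarized factor of its generalized Jacobian, forcing $d=1$. So it has a single node, at which the total space of the family is smooth. The generator of $\omega_1$ has no residue there, so the node lies at $x=\infty$ and $A_0=A_1=0$ at the cusp. Smoothness of the total space then says that $A_0$ has a simple zero. By Step 1, $\Psi_z$ vanishes at this point too.

Thus $\Psi_z/A_0$ has no poles on any fibre. Hence $\Psi_z=0$, and $z=0$.
\end{proof}

\section{The case $a=0$}

Put $\|z\|^2=\sum_{I_d}\psi(N)z^2$. If $z\in\Rel_0$ has degree zero, then Proposition \ref{gram} gives
\begin{equation}\label{null}
\|z\|^2=K(z),\qquad\text{where }K(z)=\frac6d\sum_{i\sim j}w_i\bar z_i\bar z_jm_{ij}.
\end{equation}
A \emph{fan} $\ff$ is the set of edges with a given $b$ and a given class of $k$ modulo $b$. It is a maximal run of steps of the first kind, each of which replaces $k$ by $k+b$. On a fan, $m_{ij}=k_i(d-k_j)$ for $k_i\leq k_j$. Put
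\[ K_\ff(z)=\frac{12}d\sum_{i,j\in\ff}w_i\bar z_i\bar z_jm_{ij}. \]

We write $\tau(t)$ for the number of divisors of $t$. The congruence $k(d-k)\equiv0\pmod t$ has at most $\tau(t)\sqrt t$ solutions. Indeed, a solution satisfies $t_1\mid k$ and $t_2\mid d-k$ for some factorization $t=t_1t_2$.

\begin{lem}\label{tail}
Uniformly in $d$, in $b_0\geq1$ and in $z\in Z_0$,
\[ K(z)=\sum_{\ff:\ b\leq b_0}K_\ff(z)+O\bigl((b_0^{-1/5}+d^{-1/5})\|z\|^2\bigr). \]
\end{lem}

\begin{proof}
Put $\zeta_i=\sqrt{m_i}\,|\bar z_i|$ and $\zeta(k)=(\sum_l\psi(N)z(k,l)^2)^{1/2}$. We have $|\bar z_i|\leq\sum_{l\mid h}|z(k,l)|/l$ and $\psi(N)\geq m/l^2$. So
\begin{equation}\label{zeta}
\zeta_i^2\leq\tau(b_i)\zeta(k_i)^2,\qquad\sum_i\zeta_i^2\ll_\epsilon d^\epsilon\|z\|^2.
\end{equation}
The term $(i,j)$ of $K(z)$ has absolute value at most $\frac6d\zeta_i\zeta_j\theta_{ij}$, where $\theta_{ij}=m_{ij}/\sqrt{m_im_j}$. For $i\leq j$ we have $\theta_{ij}^2\leq\beta_i/\beta_j$.

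Fix $i$, and let $j_0>i$ be the first edge separated from $i$ by steps of both kinds. From $j_0$ on, both $y$ and $y'$ are at least $y_i+y_i'$. Each step increases $\beta$ by $y^2$ or $y'^2$, so $\beta_{j_0+t}\geq(t+1)\beta_i$. Hence $\sum_{j\geq j_0}\theta_{ij}\leq2\sqrt d$. By transposition the same holds in the other direction. By Schur's test, the pairs separated by steps of both kinds contribute $O(d^{-1/2+\epsilon}\|z\|^2)$. The diagonal satisfies the same bound. Every other pair lies either in a fan or in the mirror image of a fan, and not in both. So $K(z)=\sum_\ff K_\ff(z)+O(d^{-1/2+\epsilon}\|z\|^2)$.

By \eqref{zeta}, the fans with $b>b_0$ contribute at most
\[ \frac{12}d\sum_{k,k'}\zeta(k)\zeta(k')\sum_{b>b_0,\ b\mid\gcd(m,k-k')}\tau(b). \]
Taking least common multiples, the square of the inner sum is at most $\sum\tau(t)^4$, over the divisors $t>b_0$ of $\gcd(m,k-k')$. If $k\neq k'$ then $t<d$, and a given $t$ occurs for at most $\tau(t)\sqrt t\,(2d/t)^2$ pairs. The terms $k=k'$ are handled by the divisor bound. So the squared Hilbert--Schmidt norm of this quadratic form in the $\zeta(k)$ is
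\[ \ll\sum_{t>b_0}\tau(t)^5t^{-3/2}+d^{-1+\epsilon}. \]
Since $\sum\zeta(k)^2=\|z\|^2$, the lemma follows.
\end{proof}

Fix a decomposition of $\widehat H$ with symplectic bases $u_1,u_1^*$ and $u_2,u_2^*$, and let $G'=\SL_2(\widehat\Z)^2$ be its stabilizer. Define a measure $\mu_d$ on the compact space $[0,1]\times\operatorname{End}(\widehat H)$ as follows. For each $(k,l)\in I_d$, spread the mass $\psi(N)/d^3$ uniformly over the product of $\{k/d\}$ with the $G'$-orbit of the matrix \eqref{block}. Then $z\in Z_0$ is a function on the support of $\mu_d$, with squared norm $\|z\|^2/d^3$.

By the Hermite forms used in \eqref{mass}, we can write $\mu_d=\sum_\ff\mu_{d,\ff}$. An edge with $k/d=s$ carries the mass
\begin{equation}\label{edgemass}
wc/d^3=ws(1-s)/bd.
\end{equation}
This mass is spread over the matrices with $B=\sm b\nu0c$, where $\nu\in\widehat\Z$ is prime to $g$, and is then averaged over $1\times\SL_2(\widehat\Z)$. The measure $\mu_{d,\ff}$ lies over the set $\Omega_\ff$ of endomorphisms $T'$ such that $T'u_1$ has content $b$ in $\widehat H/u_1$ and $T'u_1\equiv ku_1\pmod b$. These sets are closed, disjoint, independent of $d$, and stable under the stabilizer $G''\subset G$ of the line of $u_1$.

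\begin{lem}\label{equi}
Every sequence $d\to\infty$ has a subsequence with the following properties. The integers $d$ tend to some $\delta\in\widehat\Z$. Each $\mu_{d,\ff}$ has a weak limit $\mu_\ff$, and $\mu_d\to\mu_\infty=\sum\mu_\ff$. The measure $\mu_\infty$ is a positive multiple of the product of $s(1-s)\,ds$ with the invariant measure on the conjugacy class $G/G_\delta$ of $T_\delta$.
\end{lem}

\begin{proof}
The fans with $b>b_0$ have total mass at most $d^{-1}\sum_k\sum_{b\mid m,\,b>b_0}1/b$. This is $O(b_0^{-1/5}+d^{-1/5})$, by the bound on the number of solutions for $b\leq d$ and the divisor bound for $b>d$. A diagonal argument now gives the limits, and $\mu_\infty=\sum\mu_\ff$. Since $T_d\to T_\delta$, the measure $\mu_\infty$ lies over $G/G_\delta$. By \eqref{edgemass}, each nonzero $\mu_\ff$ projects to $wb^{-2}s(1-s)\,ds$ on $[0,1]$. The fan with $b=1$ shows that $\mu_\infty\neq0$.

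It remains to prove that $\mu_\infty$ is $G$-invariant. It is $G'$-invariant by construction. Let $U$ be the unipotent radical of $G''$. It is topologically generated by its elements that fix $u_2$, together with the change of basis $u_2\mapsto u_2-u_1$, $u_1^*\mapsto u_1^*+u_2^*$. Consider the measure attached to a fan before averaging over $1\times\SL_2(\widehat\Z)$. The elements fixing $u_2$ preserve it, since they translate $\nu$ by multiples of $g$. The change of basis keeps $\nu$ and moves one step along the fan, so by \eqref{edgemass} it preserves the limit. As $1\times\SL_2(\widehat\Z)$ normalizes $U$, each $\mu_\ff$ is $U$-invariant. Finally, $U$ and $G'$ generate a dense subgroup of $G$.
\end{proof}

On $L^2([0,1],s(1-s)\,ds)$ consider the bounded self-adjoint operator
\[ \mathcal K\phi(s)=\frac{12}{s(1-s)}\int_0^1\min(s,t)\bigl(1-\max(s,t)\bigr)\phi(t)\,dt. \]
It inverts $\phi\mapsto-\frac1{12}(s(1-s)\phi)''$. So its eigenfunctions are the orthogonal polynomials $p_n$, $n\geq0$, with eigenvalues $12/(n+1)(n+2)$. They satisfy $p_n(1-s)=(-1)^np_n(s)$.

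\begin{proof}[Proof of Theorem \ref{main}(3)]
The first assertion is Proposition \ref{gram}. By Lemma \ref{inv}, the second says that for large $d$,
\begin{equation}\label{count}
r_0(d)=1+\sum_{n=0}^2\dim\N_n^{G_d}.
\end{equation}
Suppose that this fails for infinitely many $d$, and pass to a subsequence as in Lemma \ref{equi}, with $d\equiv\delta\pmod{12}$. We identify $G'$-invariant functions on $G/G_\delta$ with $G_\delta$-invariant functions on $\widehat\D$.

Let $f$ run through a basis of each $\N_n^{G_\delta}$. By Lemma \ref{inv}, the relations $1$ and $d^{-n}\gamma_{n,0}f$ of Proposition \ref{relations} are restrictions of continuous functions independent of $d$. These are linearly independent in $L^2(\mu_\infty)$, because $d^{-n}\gamma_{n,0}$ is a polynomial of degree $n$ in $s$ and $1\notin\N_0$. So they are linearly independent in $L^2(\mu_d)$ for large $d$. This proves the inequality $\geq$ in \eqref{count}.

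For the converse, let $z_d\in\Rel_0$ have degree zero and norm one in $L^2(\mu_d)$. Along a subsequence, $z_d\mu_d$ converges weakly to $z\mu_\infty$, where $z$ has norm at most one in $L^2(\mu_\infty)$. The function $z$ is $G'$-invariant, has mean zero, and is invariant under $(s,\pi)\mapsto(1-s,1-\pi)$. Since the $\Omega_\ff$ are closed and disjoint, and the fans with large $b$ have small total mass, we also have $z_d\mu_{d,\ff}\to z\mu_\ff$.

Let $z_\ff(s)$ be the mean of $z(s,\cdot)$ over $\Omega_\ff$. By \eqref{edgemass},
\[ d^{-3}K_\ff(z_d)\longrightarrow\frac{12w}{b^2}\iint\min(s,t)\bigl(1-\max(s,t)\bigr)z_\ff(s)z_\ff(t)\,ds\,dt. \]
Indeed, away from the ends of the interval this follows from weak convergence. By \eqref{zeta} and Cauchy--Schwarz, the terms with $s$ or $t$ within $\epsilon$ of an end contribute $O_\ff(\sqrt\epsilon)$.

Let $E$ be the orthogonal projector onto the functions that are constant on each $\Omega_\ff$. Equation \eqref{null} and Lemma \ref{tail} now give $\la(\mathcal K\otimes E)z,z\ra=1$. The projector $E$ is dominated by averaging over $G''$. On $G'$-invariant functions this averaging is $R^*$. As $\mathcal K\geq0$, we conclude that
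\[ \la(\mathcal K\otimes M)z,z\ra\geq1. \]
Write $z=\sum p_n\otimes f_n$. Then $f_n$ has parity $(-1)^n$, and $f_0$ has mean zero. The eigenvalues of $\mathcal K$ are $6,2,1$ for $n=0,1,2$, and are less than $1$ for $n\geq3$. By Corollary \ref{spectrum}, the left hand side is therefore at most the squared norm of $z$, which is at most one. So equality holds throughout: $z$ has norm one and lies in $\bigoplus_{n\leq2}p_n\otimes\N_n^{G_\delta}$.

Apply this to an orthonormal family of relations of degree zero, and to all its linear combinations. The limits form an orthonormal family in the same space. Hence the relations of degree zero have dimension at most $\sum_n\dim\N_n^{G_\delta}$ for large $d$ in the sequence. This proves the inequality $\leq$ in \eqref{count}, a contradiction.
\end{proof}

\section{Symplectic local systems; pointed $d$-elliptic curves}

Let $\lambda=(\lambda_1,\lambda_2)$ and $t=\lambda_1-\lambda_2$. The branching rule of \cite[\S3]{Pet} says that, up to Tate twists, $\W_\lambda$ is the sum of the $\U_{t+i-j,\,i+j}$ for $0\leq i\leq\lambda_2$ and $0\leq j<t/2$, together with the $\U_{t/2+i}^{\pm}$ for $0\leq i\leq\lambda_2$ when $t$ is even. The sign is $(-1)^{\lambda_2}$. So Theorem \ref{main} and \cite[\S5]{Pet} determine the weight graded pieces of every $H^i(\B_d,\W_\lambda)$. In degree one the answer is short.

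\begin{cor}
For all $d\geq2$ and all $\lambda$,
\[ H^1(\B_d,\W_\lambda)=H^1(\A_1,\V_{\lambda_1-\lambda_2})(-\lambda_2)\oplus\Q\bigl(-1-\tfrac{\lambda_1+\lambda_2}2\bigr)^{r}. \]
If $\lambda_1$ and $\lambda_2$ are both even, then $r$ is the sum of the $r_a(d)$ with $\lambda_1-\lambda_2\leq2a\leq\lambda_1+\lambda_2$. Otherwise the second summand is absent. In particular it is absent if $\lambda_1-\lambda_2>4$, and $r$ is bounded independently of $d$ and $\lambda$.
\end{cor}

The Leray spectral sequence of the $n$th fibred power of the universal curve over $\B_d$ degenerates, and its terms are sums of Tate twists of the groups $H^i(\B_d,\W_\lambda)$. So we also obtain the weight graded cohomology of these fibred powers, with the action of the symmetric group. Finally, Getzler's formula \cite{Get}, applied as in \cite[\S6]{Pet}, gives the equivariant Euler characteristic of the space of $n$-pointed $d$-elliptic curves in the Grothendieck group of Hodge structures, for all $n$ and $d$. The numbers $r_a(d)$ cancel from this Euler characteristic.

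\end{document}
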